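\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\define}{\textbf}
\renewcommand{\phi}{\varphi}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\bar}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\lin}{span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

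\begin{document}

\title[Equivariant Batyrev-Borisov mirror symmetry]
{A short proof of equivariant Batyrev-Borisov mirror symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Stapledon's formula for the equivariant Hodge-Deligne
polynomial of a non-degenerate hypersurface in a torus, and of his equivariant
extension of Batyrev-Borisov mirror symmetry. Both follow from one lemma, which
says that a signed sum over pairs of dual faces is homogeneous. The proof of
mirror symmetry uses neither $g$-polynomials nor intersection cohomology.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Mirror symmetry, as first observed by physicists, matches Calabi-Yau varieties
in pairs whose Hodge diamonds are reflections of one another. Batyrev and
Borisov \cite{BB} established this relation, for stringy Hodge numbers, between
non-degenerate hypersurfaces $X$ and $X^*$ associated to dual $d$-dimensional
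reflexive polytopes. Suppose that a finite group $\Gamma$ acts on the underlying
lattice by a representation $\rho$, and preserves the equations of $X$ and
$X^*$. Stapledon \cite[Theorem~6.1]{StMirror} lifted the relation to the
representation ring $R(\Gamma)$:
\begin{equation}\label{e:mirror}
E_{\st,\Gamma}(X;u,v) = (-u)^{d-1}\det(\rho)\cdot E_{\st,\Gamma}(X^*;u^{-1},v).
\end{equation}
He deduced this from the main result of his paper
\cite[Theorem~4.10]{StMirror}, a formula for the equivariant Hodge-Deligne
polynomial of an invariant, non-degenerate hypersurface in a torus, with
arbitrary Newton polytope. We prove both results in their original generality
(Theorem~\ref{t:formula} and Theorem~\ref{t:mirror}).

For trivial $\Gamma$, the formula was found by Batyrev and Borisov using
intersection cohomology, and put in its present form by Borisov and Mavlyutov
\cite{BM}. Stapledon's proof checks that the formula obeys each step of an
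equivariant version \cite{StRep} of the algorithm of Danilov and
Khovanski{\u\i} \cite{DK}. Katz and Stapledon \cite{KS} extended both methods to
degenerating families. There are also proofs of the duality of Hodge numbers by
tropical homology, due to Matessi and Renaudineau \cite{MR} in the smooth case,
and by degenerations of Landau-Ginzburg models, due to Harder and Lee \cite{HL}.
See \cite{Wa1,Wa2} for recent work in the Landau-Ginzburg setting.

Our argument runs as follows. Let $C$ be the cone over the Newton polytope. Each
non-zero face $F$ of $C$ determines a hypersurface $X_F$ in a torus $T_F$.
Ignoring the group for the moment, put
\[
A_F(u,v) = (-1)^{\dim F}\bigl(uv\,E(X_F;u,v) - E(T_F;u,v)\bigr),
\qquad A_{\{0\}} = 1,
\]
where $E$ is the Hodge-Deligne polynomial. In the reflexive case, $X^*$ gives
polynomials $A^*_{F^*}$ indexed by the dual faces. Introduce a third variable
$z$, and form
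\[
Z(u,v,z) = \sum_F (-1)^{\dim F} A_F(u,v)\,A^*_{F^*}(zu,z^{-1}v).
\]
By the weak Lefschetz theorem, $Z$ has degree at most $d+1$ in $u$ and $v$. By
Poincar\'e duality, its terms are placed symmetrically about degree $d+1$. So
$Z$ is homogeneous, that is, $Z(u,v,z) = u^{d+1}Z(1,u^{-1}v,z)$. At $z = u^{-1}$
this equation is \eqref{e:mirror}. If $A^*$ is replaced by the $g$-polynomials
of the dual faces, the same homogeneity yields the formula for the Hodge-Deligne
polynomial.

Mirror symmetry therefore does not depend on that formula, and the formula
itself is derived instead of verified. In particular, we do not need the
symmetry of the $\tilde S$-polynomial, the verification of duality for the
explicit formula, or the M\"obius inversion on unbounded polyhedra
\cite[Lemmas~3.6 and 4.7--4.9]{StMirror}.

The ingredients have a history. The three properties of $A_F$ that we use are
the three inputs to the algorithm of \cite{DK,StRep}, and our proofs of the
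first two follow the method of those papers. The recursion in
Definition~\ref{d:admissible} belongs to Kazhdan-Lusztig-Stanley theory
\cite{Stanley}; see \cite{Pr,StKLS} for the equivariant theory. The cancellation
in Lemma~\ref{l:pairing} is the one behind Stanley's inversion formula
\cite[Corollary~8.3]{Stanley} and its equivariant form
\cite[Lemma~2.12]{StMirror}. There, a strict degree bound forces a sum of
products of $g$-polynomials to vanish. What is new, to our knowledge, is to
allow equality in the degree bound and to apply the cancellation directly to
Hodge-Deligne polynomials, on both sides of the mirror at once.

No result of \cite{StMirror} or \cite{StRep} is assumed. We use basic mixed
Hodge theory, standard facts on toric varieties, and the reciprocity theorem for
rational cones. These are stated where they are needed. A reader interested only
in \eqref{e:mirror} may skip Section~\ref{s:g} and Theorem~\ref{t:formula}.

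\medskip
\noindent
{\it Notation and conventions.}
Varieties and cohomology groups are complex. An identity in $R(\Gamma)$ can be
checked on characters, so \emph{we fix $\gamma\in\Gamma$ throughout, and replace
each virtual representation by its trace at $\gamma$}. Dropping the subscript
$\Gamma$ indicates this evaluation. The notation $F\le C$ means that $F$ is a
\emph{$\gamma$-invariant} face of $C$. By the formula for an induced character,
a sum $\sum_{[F]\in C/\Gamma}\Ind_{\Gamma_F}^\Gamma\alpha_F$ over orbits of
faces, with $\Gamma_F$ the stabilizer of $F$, evaluates to
$\sum_{F\le C}\alpha_F(\gamma)$. We write $\Int$ for relative interior,
$S^\gamma$ for the fixed locus of $\gamma$ in $S$, and $q = uv$.

\section{Admissible families and dual cones}\label{s:cones}

This section contains the lemma on which both theorems rest. Here and in
Section~\ref{s:g}, $C$ is any pointed polyhedral cone on which $\gamma$ acts
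linearly with finite order.

For $F\le C$, let $C/F$ be the image of $C$ in $\lin C/\lin F$. Let $C^\vee$ be
the dual cone, taken in the dual space of $\lin C$. Then
$F\mapsto F^* := (C/F)^\vee$ is an order-reversing bijection between the
invariant faces of $C$ and of $C^\vee$, and $F^*/(F')^* = (F'/F)^\vee$ for
$F\le F'$. Set
\[
K(C,t) = \det(t-\gamma\mid\lin C),\qquad \eps(C) = \det(-\gamma\mid\lin C),
\]
both equal to $1$ if $C = \{0\}$, and abbreviate $K(C) = K(C,q)$. We have
$K(C) = K(F)K(C/F)$ and $\eps(C) = \eps(F)\eps(C/F)$. The eigenvalues of
$\gamma$ other than $\pm1$ come in pairs $\lambda,\lambda^{-1}$. Hence $K$ and
$\eps$ are unchanged when $C$ is replaced by $C^\vee$, we have
$\eps(C) = (-1)^{\dim(\lin C)^\gamma}$, and
\begin{equation}\label{e:K}
t^{\dim C}K(C,t^{-1}) = \det(1-t\gamma\mid\lin C) = \eps(C)K(C,t).
\end{equation}

Averaging over an orbit shows that $\Int(C)^\gamma$ is non-empty. It is
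therefore an open convex subset of $(\lin C)^\gamma$, equal to
$\Int(C^\gamma)$, and
\begin{equation}\label{e:cell}
\eps(C) = \chi_c(\Int(C)^\gamma),
\end{equation}
where $\chi_c$ is the Euler characteristic with compact support. A non-zero,
closed, pointed cone has $\chi_c = 0$. Partitioning $(F''/F')^\gamma$ according
to the faces of $F''/F'$, we obtain the Euler relation
\begin{equation}\label{e:euler}
\sum_{F'\le F\le F''}\eps(F) = 0\qquad\text{for } F'<F''\le C.
\end{equation}

We work in the ring $\C[z^{\pm1}][u^{\pm1},v^{\pm1}]$, graded by
$\deg u = \deg v = 1$ and $\deg z = 0$, with the involution
\[
\bar{A}(u,v,z) = A(v^{-1},u^{-1},z).
\]
If $A$ is homogeneous of degree $e$, then $\bar A = q^{-e}A$.

\begin{definition}\label{d:admissible}
A family $(A_F)_{F\le C}$ in this ring is \define{admissible} on $C$ if, for
every $F\le C$, all terms of $A_F$ have degree at most $\dim F$, and
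\begin{equation}\label{e:admissible}
q^{\dim F}\,\bar{A_F} = \sum_{F'\le F}A_{F'}\,K(F/F').
\end{equation}
\end{definition}

\begin{remark}\label{r:twist}
The substitution $(u,v)\mapsto(zu,z^{-1}v)$ preserves degrees, fixes $q$, and
commutes with the involution. Hence it preserves admissibility.
\end{remark}

\begin{lemma}\label{l:pairing}
If $A$ is admissible on $C$ and $B$ is admissible on $C^\vee$, then
\[
\langle A,B\rangle := \sum_{F\le C}\eps(F)\,A_F\,B_{F^*}
\]
is homogeneous of degree $n = \dim C$.
\end{lemma}

\begin{proof}
Apply \eqref{e:admissible} to both factors, and then use \eqref{e:euler}:
\begin{align*}
q^n\,\bar{\langle A,B\rangle}
&= \sum_{F'\le F\le F''}\eps(F)\,A_{F'}\,K(F/F')\,K(F''/F)\,B_{(F'')^*}\\
&= \sum_{F'\le F''}A_{F'}\,B_{(F'')^*}\,K(F''/F')\sum_{F'\le F\le F''}\eps(F)
 = \langle A,B\rangle.
\end{align*}
Every term of $\langle A,B\rangle$ has degree at most $n$, so every term of
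$q^n\,\bar{\langle A,B\rangle}$ has degree at least $n$.
\end{proof}

\section{The equivariant $g$-polynomial}\label{s:g}

In this section we recover an admissible family from its values at $u = 1$. The
answer involves the polynomials of \cite[Definition~2.4]{StMirror}, whose values
at $\gamma$ are defined as follows.

\begin{definition}
Set $G(\{0\},t) = 1$. For $C\ne\{0\}$, let $-G(C,t)$ be the sum of the terms of
degree less than $\frac12\dim C$ in
\[
Q(t) = \sum_{F<C}G(F,t)\,K(C/F,t).
\]
\end{definition}

In the notation of \cite{StMirror}, $Q(t) = (t-1)H(C,t)$. The next lemma is
\cite[Proposition~2.10]{StMirror}, and we include the standard argument.

\begin{lemma}\label{l:g}
The family $(G(F,q))_{F\le C}$ is admissible.
\end{lemma}

\begin{proof}
The degree bound holds by definition, and is strict for $F\ne\{0\}$. Let
$n = \dim C>0$, and assume \eqref{e:admissible} for the proper faces of $C$. By
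\eqref{e:K} and \eqref{e:euler},
\[
q^nQ(q^{-1}) = \sum_{F'\le F<C}G(F',q)\,K(C/F')\,\eps(C)\eps(F) = -Q(q).
\]
Thus $Q$ is determined by its terms of degree less than $n/2$, and
$Q(q) = q^nG(C,q^{-1})-G(C,q)$. This is \eqref{e:admissible} for $C$.
\end{proof}

\begin{proposition}\label{p:recover}
Let $A$ be admissible on $C$, and set
\[
S_F(t) = \sum_{F'\le F}\eps(F/F')\,A_{F'}(1,t)\,G((F/F')^\vee,t).
\]
Then $A_C(u,v) = \sum_{F\le C}u^{\dim F}S_F(u^{-1}v)\,G(C/F,uv)$.
\end{proposition}

\begin{proof}
Consider the square matrices $g$ and $h$, indexed by the invariant faces of $C$,
with entries
\[
g_{F',F} = G(F/F',q),\qquad h_{F',F} = \eps(F/F')\,G((F/F')^\vee,q)
\]
for $F'\le F$, and zero otherwise. Regard $A$ as a row vector. Up to sign,
$(Ah)_F$ is the pairing $\langle A,G\rangle$ for the cone $F$. It is therefore
homogeneous of degree $\dim F$. Its value at $u = 1$ is $S_F(v)$, so
$(Ah)_F = u^{\dim F}S_F(u^{-1}v)$.

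Up to sign, $(gh)_{F',F}$ is the pairing $\langle G,G\rangle$ for the cone
$F/F'$, and so is homogeneous of degree $\dim F/F'$. If $F'<F$, all its terms
have smaller degree, so it vanishes. Hence $g$ and $h$ are inverse matrices, and
$A = (Ah)g$.
\end{proof}

\section{Hodge-Deligne polynomials of invariant hypersurfaces}\label{s:formula}

We now show that a non-degenerate hypersurface gives an admissible family, and
deduce the formula for its Hodge-Deligne polynomial.

If $\Gamma$ acts on a variety $W$, the \define{equivariant Hodge-Deligne
polynomial} $E_\Gamma(W;u,v)\in R(\Gamma)[u,v]$ has value
\[
E(W) = \sum_{k,a,b}(-1)^k\tr\bigl(\gamma\mid H^{a,b}(H^k_cW)\bigr)\,u^av^b
\]
at $\gamma$. We need three facts from mixed Hodge theory \cite{De,PS}.

\begin{itemize}
\item[(H1)] If $\gamma$ permutes the strata of a stratification of $W$, then
$E(W)$ is the sum of $E$ over the invariant strata. This follows from the long
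exact sequence for $H^*_c$, since the other strata contribute zero to the trace.

\item[(H2)] If $W$ is smooth of pure dimension $e$, then
\[
E(W) = \sum_{k,a,b}(-1)^k\tr\bigl(\gamma\mid H^{a,b}(H^kW)\bigr)\,u^{e-b}v^{e-a},
\]
and only terms with $a+b\ge k$ occur. Indeed, $H^{e-b,e-a}(H_c^{2e-k}W)$ is
Poincar\'e dual to the complex conjugate of $H^{a,b}(H^kW)$. If $W$ is also
complete, it follows that $q^e\,\bar{E(W)} = E(W)$. For a torus with character
lattice $M$, the group $H^k = \bigwedge^kM_\C$ has type $(k,k)$, so
$E = \det(q-\gamma\mid M)$.

\item[(H3)] If $W$ is the complement of a simple normal crossings divisor $D$ in
a smooth complete variety $W'$, then the $p$th graded piece of the Hodge
filtration on $H^kW$ is $H^{k-p}(W',\Omega^p_{W'}(\log D))$, functorially in
$(W',D)$.
\end{itemize}

Our setting is that of \cite[Section~4]{StMirror}. Let $\Lambda$ be a lattice of
rank $d+1$, with a surjective homomorphism $\hgt:\Lambda\to\Z$. Let $P$ be a
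$d$-dimensional lattice polytope in the hyperplane $\hgt = 1$, and let $C$ be the
cone over $P$. Let $\rho:\Gamma\to\GL(\Lambda)$ preserve $P$, and let $\rho_F$
be the representation of $\Gamma_F$ on the span of a face $F$ of $C$. Put
$M = \ker(\hgt)$. Consider
\[
f = \sum_{m\in P\cap\Lambda}a_m\chi^m,
\]
with coefficients that are constant on $\Gamma$-orbits. For a non-zero face $F$,
the equation $\sum_{m\in F}a_m\chi^m = 0$ defines a subscheme $X_F$ of the torus
$T_F = \Spec\C[M\cap\lin F]$. We assume that $f$ is \define{non-degenerate}: its
Newton polytope is $P$, and every $X_F$ is smooth (possibly empty). Write
$T = T_C$ and $X^\circ = X_C$. For $\{0\}\ne F\le C$, (H2) gives
\begin{equation}\label{e:torus}
E(T_F)\,K(C/F) = E(T),\qquad (q-1)\,E(T) = K(C).
\end{equation}
For $F\le C$, the equivariant $h^*$-series of $F$ has value
\[
\phi_F(t) = \det(1-t\gamma\mid\lin F)\sum_{m\in F^\gamma\cap\Lambda}t^{\hgt(m)}.
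\]

Let $Y = \Proj\C[C\cap\Lambda]$. Its fan is the normal fan of $P$, with one cone
$\tau_F$ for each non-zero face $F$ of $C$, and $\lin\tau_F$ is dual to
$\lin(C/F)$. This fan has a $\Gamma$-invariant unimodular refinement $\Sigma$
\cite{AW}. Let $Y'\to Y$ be the corresponding resolution, $D$ its toric
boundary, and $L$ the pullback of $\cO(1)$. The following facts are standard
\cite[Section~8.1, Theorems~9.2.3 and 9.2.7]{CLS}.

\begin{itemize}
\item[(T1)] The map $m\mapsto d\log\chi^m$ identifies $M\otimes\cO_{Y'}$ with
$\Omega^1_{Y'}(\log D)$.

\item[(T2)] For $k\ge0$, the monomials of height $k$ in $C$ form a basis of
$H^0(Y',L^k)$, and the higher cohomology of $L^k$ vanishes. For $k\ge1$ and
$i<d$, we have $H^i(Y',L^{-k}) = 0$.
\end{itemize}

Let $X'\subseteq Y'$ be the zero scheme of the invariant section $f$ of $L$. For
$\sigma\in\Sigma$, let $F(\sigma)$ be the face $F$ with
$\Int\sigma\subseteq\Int\tau_F$. The intersection $X_\sigma$ of $X'$ with the
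orbit $T_\sigma = \Spec\C[M\cap\sigma^\perp]$ is the preimage of $X_{F(\sigma)}$
under the projection $T_\sigma\to T_{F(\sigma)}$. Hence $X'$ is a smooth
compactification of $X^\circ$, transverse to every orbit.

If $\sigma$ is $\gamma$-invariant, and the $\gamma$-orbits of its rays have
sizes $\ell_1,\dots,\ell_r$, then
\begin{equation}\label{e:simplicial}
K(\sigma) = \prod_j(q^{\ell_j}-1),\qquad
\sum_{\sigma'\le\sigma}\eps(\sigma')\,q^{\dim\sigma'}
 = \prod_j(1-q^{\ell_j}) = \eps(\sigma)K(\sigma),
\end{equation}
because the invariant faces of $\sigma$ correspond to sets of orbits. From now
on, sums over cones of $\Sigma$ run over the $\gamma$-invariant ones.

\begin{lemma}\label{l:strata}
If $\sigma\in\Sigma$ is $\gamma$-invariant and $F = F(\sigma)$, then
\[
E(X_\sigma)\,K(\sigma) = E(X_F)\,K(C/F).
\]
\end{lemma}

\begin{proof}
The kernel $S$ of $T_\sigma\to T_F$ is a torus with character lattice
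$(M\cap\sigma^\perp)/(M\cap\lin F)$, so $E(S) = K(C/F)/K(\sigma)$. The map
$X_\sigma\to X_F$ is a principal $S$-bundle, which is trivial if we forget
$\gamma$. By the K\"unneth formula, the Leray filtration of $H^*_c(X_\sigma)$ is
a filtration by mixed Hodge structures, with graded pieces
$H^i_c(X_F)\otimes H^j_c(S)$. It is preserved by $\gamma$, which acts diagonally
on the graded pieces because translations act trivially on $H^*_c(S)$. Thus
$E(X_\sigma) = E(X_F)E(S)$.
\end{proof}

\begin{proposition}\label{p:admissible}
The polynomials
\[
A_{\{0\}} = 1,\qquad A_F = \eps(F)\bigl(q\,E(X_F)-E(T_F)\bigr)
\quad\text{for }\{0\}\ne F\le C,
\]
form an admissible family on $C$, and $A_F(1,t) = \phi_F(t)$.
\end{proposition}

\begin{proof}
If $\dim F\le1$, then $A_F = \phi_F = 1$ and the required conditions are
immediate. Every non-zero $F\le C$ inherits our hypotheses, with the group
$\langle\gamma\rangle$ and the lattice $\Lambda\cap\lin F$. So we may assume
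that $F = C$ and $d\ge1$.

Write $\Omega^p = \Omega^p_{X'}(\log D|_{X'})$, which is zero unless
$0\le p\le d-1$. For all integers $k$ and $p$ there are equivariant exact
sequences
\begin{gather}
0\to L^{k-1}\xrightarrow{\ f\ }L^k\to L^k|_{X'}\to0,\label{e:restrict}\\
0\to\Omega^{p-1}\otimes L^{-1}\to{\textstyle\bigwedge^p}M\otimes\cO_{X'}
\to\Omega^p\to0.\label{e:conormal}
\end{gather}
The second comes from (T1), by taking exterior powers in the logarithmic
conormal sequence of $X'\subseteq Y'$.

\smallskip
\define{Step 1: the degree bound.}
By (T2) and \eqref{e:restrict}, for $i<d-1$ we have
$H^i(X',\cO) = H^i(Y',\cO)$, and $H^i(X',L^{-k}) = 0$ for all $k\ge1$. Induction
on $p$, using twists of \eqref{e:conormal}, gives
\[
H^i(X',\Omega^p\otimes L^{-k}) = 0\qquad\text{for } k\ge1,\ i+p<d-1.
\]
Applying \eqref{e:conormal} once more, we see that the restriction map
$H^i(Y',\Omega^p_{Y'}(\log D))\to H^i(X',\Omega^p)$ is bijective for $i+p<d-1$.
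By (H3), so is $H^k(T)\to H^k(X^\circ)$ for $k<d-1$. Now compute
$qE(X^\circ)-E(T)$ by (H2). The terms with $k<d-1$ cancel. The remaining terms
of $qE(X^\circ)$ have degree at most $d+1$, and those of $E(T)$ have degree at
most $2\le d+1$.

\smallskip
\define{Step 2: the value at $u = 1$.}
Let $\chi$ denote the alternating sum of the traces of $\gamma$ on the
cohomology of a sheaf on $X'$. Let $c_k$ be the number of lattice points of
height $k$ in $C^\gamma$. By (T2) and \eqref{e:restrict},
$\chi(L^k|_{X'}) = c_k-c_{k-1}$ for $k\ge1$. Successive twists of
\eqref{e:conormal} then give, for every $p\in\Z$,
\[
\chi(\Omega^p) = \sum_{k\ge1}(-1)^{k-1}
\tr\bigl(\gamma\mid{\textstyle\bigwedge^{p+k}}M\bigr)\,(c_k-c_{k-1}).
\]
By (H2) and (H3),
\begin{align*}
t\,E(X^\circ;1,t) = \sum_{p\in\Z}(-1)^p\chi(\Omega^p)\,t^{d-p}
&= -\det(t-\gamma\mid M)\sum_{k\ge1}(c_k-c_{k-1})\,t^k\\
&= E(T;1,t)+K(C,t)\sum_{k\ge0}c_kt^k.
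\end{align*}
In view of \eqref{e:K}, this says that $A_C(1,t) = \phi_C(t)$.

\smallskip
\define{Step 3: duality.}
Let $V_\sigma$ be the intersection of $X'$ with the closure of $T_\sigma$. It is
smooth and complete, and is empty or of pure dimension $d-1-\dim\sigma$. By
(H1), $E(V_{\sigma'}) = \sum_{\sigma\ge\sigma'}E(X_\sigma)$. So
\eqref{e:simplicial} at $q = 1$ gives
$E(X^\circ) = \sum_{\sigma'}\eps(\sigma')E(V_{\sigma'})$. We compute
\begin{align*}
q^{d-1}\,\bar{E(X^\circ)}
&= \sum_{\sigma'}\eps(\sigma')\,q^{\dim\sigma'}E(V_{\sigma'})
 &&\text{by (H2)}\\
&= \sum_\sigma\eps(\sigma)\,K(\sigma)\,E(X_\sigma)
 &&\text{by \eqref{e:simplicial}}\\
&= \sum_{\{0\}\ne F\le C}E(X_F)\,K(C/F)\sum_{F(\sigma) = F}\eps(\sigma)
 &&\text{by Lemma~\ref{l:strata}.}
\end{align*}
The sets $\Int(\sigma)^\gamma$ with $F(\sigma) = F$ partition
$\Int(\tau_F)^\gamma$. By \eqref{e:cell}, the inner sum is therefore
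$\eps(\tau_F) = \eps(C)\eps(F)$. Also $q^d\,\bar{E(T)} = -\eps(C)E(T)$, by
\eqref{e:K} and \eqref{e:torus}. Hence
\[
q^{d+1}\,\bar{A_C} = q\,E(T)+q\sum_{\{0\}\ne F\le C}\eps(F)\,E(X_F)\,K(C/F).
\]
The right hand side equals $\sum_{F\le C}A_FK(C/F)$, because \eqref{e:torus} and
\eqref{e:euler} give
\[
K(C)-\sum_{\{0\}\ne F\le C}\eps(F)\,E(T_F)\,K(C/F) = (q-1)E(T)+E(T) = q\,E(T).
\qedhere
\]
\end{proof}

The \define{equivariant $\tilde S$-polynomial} $\tilde S_{\Gamma_F}(F,t)$ of
\cite[Definition~3.3]{StMirror} has value
\[
\tilde S(F,t) = \sum_{F'\le F}(-1)^{\dim F-\dim F'}\det\rho_{F'}(\gamma)\,
\phi_{F'}(t)\,G((F/F')^\vee,t)
\]
at $\gamma\in\Gamma_F$. We arrive at the first of Stapledon's theorems.

\begin{theorem}[{\cite[Theorem~4.10]{StMirror}}]\label{t:formula}
Let $P$ be a $d$-dimensional, $\Gamma$-invariant lattice polytope, and let
$X^\circ\subseteq T$ be defined by a $\Gamma$-invariant, non-degenerate $f$ with
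Newton polytope $P$. Then, in $R(\Gamma)[u,v]$,
\begin{multline*}
uv\,E_\Gamma(X^\circ;u,v) = E_\Gamma(T;u,v)\\
+(-1)^{d+1}\det(\rho)\sum_{[F]\in C/\Gamma}u^{\dim F}\Ind_{\Gamma_F}^\Gamma
\bigl[\det(\rho_F)\,\tilde S_{\Gamma_F}(F,u^{-1}v)\,G_{\Gamma_F}(C/F,uv)\bigr].
\end{multline*}
\end{theorem}

\begin{proof}
Apply Proposition~\ref{p:recover} to the family of
Proposition~\ref{p:admissible}. Since $A_F(1,t) = \phi_F(t)$ and
$\eps(F) = (-1)^{\dim F}\det\rho_F(\gamma)$, we have
$S_F(t) = \det\rho_F(\gamma)\,\tilde S(F,t)$. The equation
$qE(X^\circ) = E(T)+\eps(C)A_C$ is then the stated identity evaluated at
$\gamma$.
\end{proof}

\section{Stringy invariants of Calabi-Yau hypersurfaces}\label{s:stringy}

In this section we express the stringy invariant in terms of the family $A$.

We keep the notation of Section~\ref{s:formula}, and let $X$ be the closure of
$X^\circ$ in $Y$. Assume that $P$ is \define{reflexive}. Thus $P$ has a unique
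interior lattice point $m_0$, and $C^\vee$ is the cone over a lattice polytope
$P^*$ in the hyperplane where $\psi := \langle m_0,\cdot\,\rangle$ equals $1$.
The polytope $P^*$ is again reflexive, with interior lattice point $\hgt$. We
use $\psi$ as the height function on the dual lattice $\Lambda^\vee$.

Each coset of $\Z\cdot\hgt$ in $\Lambda^\vee$ contains exactly one point $n$ of
the boundary of $C^\vee$, namely the one whose minimum on $P$ is $0$. The points
of the coset in $\Int(C^\vee)$ are
\begin{equation}\label{e:shift}
n+k\cdot\hgt\quad(k\ge1),\qquad\text{with}\quad\psi(n+k\cdot\hgt) = \psi(n)+k.
\end{equation}
For $F\ne\{0\}$, the projection $\Lambda^\vee\to\Lambda^\vee/\Z\hgt = M^\vee$
therefore identifies $F^*$ with $\tau_F$, lattice points included. In this way
$\psi$ becomes the piecewise linear function on the normal fan that equals $1$
at the primitive generator of each ray. The divisor of the resolution $X'\to X$
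given by a ray of $\Sigma$ with primitive generator $e$ has discrepancy
$\psi(e)-1$. As in \cite[Section~5]{StMirror}, the stringy invariant is computed
on such a toric resolution, where its definition reads as follows.

\begin{definition}
The \define{equivariant stringy invariant} $E_{\st,\Gamma}(X;u,v)$ has value
\[
E_{\st}(X) = \sum_\sigma E(X_\sigma)\prod_j
\frac{q^{\ell_j}-1}{q^{\ell_j\psi(e_j)}-1}
\]
at $\gamma$. Here $j$ runs over the $\gamma$-orbits of rays of $\sigma$,
$\ell_j$ is the size of the orbit, and $e_j$ is the primitive generator of one
of its rays.
\end{definition}

The first half of the next proof is the calculation that leads to
\cite[Proposition~5.5]{StMirror}. The result shows in particular that
$E_{\st}(X)$ does not depend on $\Sigma$.

\begin{proposition}\label{p:stringy}
We have $q\,E_{\st}(X) = \sum_{F\le C}\eps(F)\,A_F(u,v)\,\phi_{F^*}(q)$.
\end{proposition}

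\begin{proof}
For $F\le C$, let $I_F$ be the sum of $q^{-\psi(n)}$ over the lattice points $n$
of $\Int(F^*)^\gamma$. Stanley's reciprocity theorem \cite[Theorem~4.3]{BR}
states that, for a pointed rational cone $\kappa$ with a positive integral
grading $\psi$, the sums over lattice points
$\sum_{n\in\Int\kappa}q^{-\psi(n)}$ and
$(-1)^{\dim\kappa}\sum_{n\in\kappa}q^{\psi(n)}$ are the same rational function.
Taking $\kappa = (F^*)^\gamma$ and using \eqref{e:K}, we get
\[
K(C/F)\,I_F = \phi_{F^*}(q).
\]

Since $\sigma\in\Sigma$ is unimodular, the lattice points of
$\Int(\sigma)^\gamma$ are the positive integer combinations of the orbit sums of
its primitive generators. So the sum of $q^{-\psi}$ over these points is
$\prod_j(q^{\ell_j\psi(e_j)}-1)^{-1}$. By \eqref{e:simplicial} and
Lemma~\ref{l:strata},
\[
E_{\st}(X) = \sum_{\{0\}\ne F\le C}E(X_F)\,K(C/F)\,I_F
 = \sum_{\{0\}\ne F\le C}E(X_F)\,\phi_{F^*}(q).
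\]
Now multiply by $q$ and substitute $qE(X_F) = \eps(F)A_F+E(T_F)$. By
\eqref{e:shift}, $I_{\{0\}} = (q-1)^{-1}\sum_{F\ne\{0\}}I_F$. Hence, by
\eqref{e:torus}, the tori contribute
\[
\sum_{\{0\}\ne F\le C}E(T_F)\,\phi_{F^*}(q)
 = E(T)\sum_{\{0\}\ne F\le C}I_F = K(C)\,I_{\{0\}} = \phi_{C^\vee}(q),
\]
which is the term $F = \{0\}$ in the statement.
\end{proof}

\section{Mirror symmetry}\label{s:mirror}

It remains to pair the families that come from the two sides of the mirror.

\begin{theorem}[{\cite[Theorem~6.1]{StMirror}}]\label{t:mirror}
Let $P$ and $P^*$ be dual, $d$-dimensional, $\Gamma$-invariant reflexive
polytopes. Let $X$ and $X^*$ be Calabi-Yau hypersurfaces defined by
$\Gamma$-invariant, non-degenerate equations with Newton polytopes $P$ and
$P^*$. Then
\[
E_{\st,\Gamma}(X;u,v) = (-u)^{d-1}\det(\rho)\cdot E_{\st,\Gamma}(X^*;u^{-1},v).
\]
\end{theorem}

\begin{proof}
Let $A$ and $A^*$ be the admissible families on $C$ and $C^\vee$ given by
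Proposition~\ref{p:admissible}. By Remark~\ref{r:twist} and
Lemma~\ref{l:pairing},
\[
Z(u,v,z) = \sum_{F\le C}\eps(F)\,A_F(u,v)\,A^*_{F^*}(zu,z^{-1}v)
\]
satisfies $Z(u,v,z) = u^{d+1}Z(1,u^{-1}v,z)$. Put $z = u^{-1}$. Since
$A_F(1,t) = \phi_F(t)$ and $A^*_{F^*}(1,t) = \phi_{F^*}(t)$, we obtain
\[
\sum_{F\le C}\eps(F)\,A_F(u,v)\,\phi_{F^*}(uv)
 = u^{d+1}\eps(C)\sum_{F\le C}\eps(F^*)\,A^*_{F^*}(u^{-1},v)\,\phi_F(u^{-1}v).
\]
By Proposition~\ref{p:stringy}, the sum on the left is $uv\,E_{\st}(X;u,v)$, and
the sum on the right is $u^{-1}v\,E_{\st}(X^*;u^{-1},v)$. Finally,
$\eps(C) = (-1)^{d-1}\det\rho(\gamma)$.
\end{proof}

If $X$ and $X^*$ have equivariant, crepant, toric resolutions $\tilde X$ and
$\tilde X^*$, then their stringy invariants are $E_\Gamma(\tilde X)$ and
$E_\Gamma(\tilde X^*)$. Comparing coefficients gives
\[
H^{a,b}(\tilde X)\cong\det(\rho)\otimes H^{d-1-a,b}(\tilde X^*).
\]
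When $\det(\rho)$ is trivial, taking invariants shows that $\tilde X/\Gamma$ and
$\tilde X^*/\Gamma$ have mirror Hodge diamonds. These are the mirror pairs of
orbifolds found in \cite{StMirror}.

\begin{example}
Let $X$ be a non-degenerate plane cubic, and let $\gamma = 1$. Then $X^\circ$ is
an elliptic curve with nine points removed, and its mirror is an elliptic curve
with three points removed. On faces of dimension $0,1,2,3$, the two families are
\[
A:\ 1,\ 1,\ 1+2q,\ 1+6q+q(u+v),\qquad A^*:\ 1,\ 1,\ 1,\ 1+q(u+v).
\]
All terms of degree less than $3$ cancel in
\begin{align*}
Z &= \bigl(1+q(zu+z^{-1}v)\bigr)-3+3(1+2q)-\bigl(1+6q+q(u+v)\bigr)\\
  &= q\,(zu+z^{-1}v-u-v).
\end{align*}
Setting $z = u^{-1}$ gives $E_{\st}(X) = (1-u)(1-v)$, as it should.
\end{example}

\end{document}
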